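# The sign of linear periods for all irreducible representations over all local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=\mathrm{GL}_m(D)$ over a local field, and let $H$ be a subgroup defining linear or twisted linear periods, of index two in its normalizer. Anandavardhanan, Lu, Matringe, Sécherre and Yang proved that the non-trivial coset of the normalizer acts on the periods of $\pi$ by $(-1)^m\epsilon(\phi_\pi)$, provided that the field has characteristic zero and $\pi$ has generic transfer. We remove both hypotheses. The formula holds for all irreducible representations and all standard modules over every local field, and the proof is purely local. In characteristic zero we also prove multiplicity one for standard modules.

## 1. Introduction

### 1.1 Setting

Let $F$ be a local field of any characteristic, with a non-trivial additive character $\psi$. Let $D$ be a central division $F$-algebra of dimension $d^2$. Put $A=M_m(D)$ and $G=A^\times$.

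Let $E\subset A$ be either a separable quadratic extension of $F$, or a copy of $F\times F$ whose two idempotents have the same rank. In both cases $md=2k$ is even. Let $e\mapsto\bar e$ be the non-trivial automorphism of $E/F$, and put
$$B=A^+=\{x: xe=ex\ \ \forall e\in E\},\qquad A^-=\{x: xe=\bar ex\ \ \forall e\in E\},\qquad H=B^\times .$$
The space $A^-$ contains an invertible element $u$, given by Skolem–Noether or by exchanging the two idempotents. The normalizer of $H$ is $H\sqcup uH$. In characteristic zero these are exactly the pairs $(G,H)$ of [ALMSY, Theorem 1.1].

Representations are complex, smooth and of finite length. If $F$ is Archimedean, they are Casselman–Wallach representations, subrepresentations are closed, and linear forms are continuous. The element $u$ acts on $\mathrm{Hom}_H(\Pi,\mathbb C)$ by $u\cdot\ell=\ell\circ\Pi(u)^{-1}$. This is an involution, because $u^2\in H$.

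A *standard module* is a normalized induced representation $S=\sigma_1\times\dots\times\sigma_t$, where the $\sigma_i$ are essentially square-integrable with non-increasing exponents. It has a unique maximal proper subrepresentation. Every irreducible $\pi$ is the Langlands quotient of a standard module. Its parameter $\phi_\pi$ is the sum of the parameters of the Jacquet–Langlands transfers of the $\sigma_i$.

### 1.2 Known results

The strongest previous result I know is the following.

**Theorem** ([ALMSY, Theorem 1.1]). *Suppose that $\operatorname{char}F=0$. Let $\pi$ be irreducible with generic transfer to $\mathrm{GL}_{md}(F)$, and suppose that $\mathrm{Hom}_H(\pi,\mathbb C)\ne0$. Then $\phi_\pi$ is symplectic, $\mathrm{Hom}_H(\pi,\mathbb C)$ is a line, and $u$ acts on it by $(-1)^m\epsilon(\frac12,\phi_\pi,\psi)$.*

This extends results of Prasad [Pr] for inner forms of $\mathrm{GL}_2$, and of Lapid–Mao [LM] for $D=F$ and $E=F\times F$. Its proof in the $p$-adic case uses global methods. The introduction of [ALMSY] leaves two questions open: the sign of an arbitrary irreducible representation, and multiplicity one for standard modules.

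Since then, Kurinczuk, Matringe and Sécherre [KMS] have proved an analogue of the sign formula for cuspidal representations over finite fields. Li–Lu–Xiao [LLX] and Li–Xiao [LX] have extended multiplicity one for irreducible representations to arbitrary characters of $\mathrm{GL}_p(D)\times \mathrm{GL}_q(D)$, for $d\le2$ and $\operatorname{char}F=0$. To my knowledge, the two questions have remained open.

### 1.3 New results

**Theorem A.** *Let $F$ be any local field, and let $S$ be a standard module with Langlands quotient $\pi$. Then every $\ell\in\mathrm{Hom}_H(S,\mathbb C)$ satisfies*
$$u\cdot\ell=(-1)^m\,\epsilon(\tfrac12,\phi_\pi,\psi)\,\ell .$$
*In particular, this formula holds on $\mathrm{Hom}_H(\pi,\mathbb C)$ for every irreducible representation $\pi$ of $G$.*

**Theorem B.** *If $\operatorname{char}F=0$, then $\dim\mathrm{Hom}_H(S,\mathbb C)\le1$ for every standard module $S$.*

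In characteristic zero, the classification in [Su], [ST] and [ALMSY] already shows that a distinguished standard module has a symplectic parameter. So all three conclusions of the theorem in §1.2 hold for all irreducible representations and all standard modules.

Theorem A also holds in positive characteristic, including characteristic $2$, and its proof does not use multiplicity one. In odd characteristic, Theorem 5.1 reduces multiplicity one for standard modules to the irreducible tempered case. I make no claim about symplecticity in positive characteristic.

Theorem A is deduced from a formula for arbitrary induced representations, stated in the notation of §2.

**Theorem C.** *Let $F$ be any local field, and let $\Pi$ be a subquotient of a product of irreducible representations. Suppose that $0\neq\ell\in\mathrm{Hom}_H(\Pi,\mathbb C)$ and $u\cdot\ell=\chi\ell$. Let $r$ be the maximal order of the pole of the Godement–Jacquet integrals $Z(s,\Phi,v,\ell)$ at the central point $s=0$. Then $\gamma_\Pi$ is holomorphic at $0$, and*
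$$\chi=(-1)^{m+r}\gamma_\Pi(0).$$

The dependence on $r$ cannot be dropped. Take $G=\mathrm{GL}_2(F)$, let $H$ be the diagonal torus, and let $\Pi=|\cdot|^{-1/2}\times|\cdot|^{1/2}=C^\infty(\mathbb P^1)$. The forms $f\mapsto f(0)\pm f(\infty)$ have opposite signs. So the conclusions of Theorems A and B fail for non-standard products.

### 1.4 Method

The use of Poisson summation to compute root numbers goes back to Deligne [De]. It was applied to distinguished representations in [Pr], [Ok], [ALMSY, Remark 5.8] and [KMS], under cuspidality or square-integrability hypotheses. For a general representation, the zeta integrals diverge at the central point and may have poles there.

The new step is Lemma 3.2. It shows that both sides of the Godement–Jacquet functional equation are values of a single meromorphic family of linear forms, so that Poisson summation can be applied to leading Laurent coefficients. The underlying objects are Godement sections for $\mathrm{GL}_2(B)$, familiar from see-saw and doubling arguments.

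Theorem B adapts the positivity argument of Suzuki and Tamori ([ST] and [ALMSY, Appendix D]). We induce from tempered data and test against a cocharacter built from the Langlands exponents. This leaves only one orbit.

## 2. Godement–Jacquet integrals

Put $\nu(x)=|\mathrm{Nrd}\,x|$ for $x\in A$. For $\Phi$ in the Schwartz space $\mathcal S(A)$, put
$$\hat\Phi(y)=\int_A\Phi(x)\psi(\mathrm{Trd}\,xy)\,dx,$$
with $dx$ self-dual. On $G$ we use the Haar measure $dg=\nu(x)^{-2k}dx$.

For irreducible $\pi$ we centre the Godement–Jacquet factors at $s=0$:
$$L_\pi(s)=L(\tfrac12+s,\pi),\qquad \epsilon_\pi(s)=\epsilon(\tfrac12+s,\pi,\psi),\qquad \gamma_\pi(s)=\epsilon_\pi(s)\frac{L_{\pi^\vee}(-s)}{L_\pi(s)} .$$
Let $\Pi$ be a subquotient of $\pi_1\times\dots\times\pi_t$, with each $\pi_i$ irreducible, and put $\gamma_\Pi=\prod_i\gamma_{\pi_i}$. For $v\in\Pi$ and a linear form $\ell$ on $\Pi$, put
$$Z(s,\Phi,v,\ell)=\int_G\Phi(g)\,\ell(gv)\,\nu(g)^{k+s}dg,\qquad Z'(s,\Phi,v,\ell)=\int_G\Phi(g)\,\ell(g^{-1}v)\,\nu(g)^{k+s}dg .$$
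We often omit $v$ and $\ell$.

We use the following standard facts from [GJ, §§3, 8] and [Ja]. For (Z4) on inner forms, see also [ALMSY, Theorem 3.1], [Ba1], [Ba2, §6] and [BR].

* **(Z1)** The quotients $Z/\prod_i L_{\pi_i}$ and $Z'/\prod_i L_{\pi_i^\vee}$ extend to entire functions.
* **(Z2)** We have $Z'(-s,\hat\Phi)=(-1)^m\gamma_\Pi(s)Z(s,\Phi)$ and $Z(-s,\hat\Phi)=(-1)^m\gamma_{\Pi^\vee}(s)Z'(s,\Phi)$. The sign in [GJ] is $(-1)^{m(d-1)}$, which equals $(-1)^m$ because $md$ is even.
* **(Z3)** If $\Pi=\pi$ is irreducible, then at any given $s$, neither $Z/L_\pi$ nor $Z'/L_{\pi^\vee}$ vanishes identically in $(\Phi,v,\ell)$.
* **(Z4)** If $\pi$ is the Langlands quotient of $\sigma_1\times\dots\times\sigma_t$, then $L_\pi=\prod_i L_{\sigma_i}$, $L_{\pi^\vee}=\prod_i L_{\sigma_i^\vee}$, and $\epsilon_\pi(s)=\prod_i\epsilon_{\sigma_i}(s)=\epsilon(\frac12+s,\phi_\pi,\psi)$.

These facts are usually stated for ordinary matrix coefficients. They extend to arbitrary $\ell$ as follows.

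*Non-Archimedean case.* Let $q$ be the cardinality of the residue field. The set $\operatorname{supp}\Phi\cap\{\nu=q^{-j}\}$ is compact in $G$, and it is empty for $j\ll0$. We therefore read $Z$ and $Z'$ as formal Laurent series in $q^{-s}$. The function $\Phi$ is bi-invariant under a compact open subgroup. So we may replace $\ell$ by its average over that subgroup, which lies in $\Pi^\vee$.

*Archimedean case.* By moderate growth, the integrals converge absolutely in a right half-plane independent of $\Phi$. By the subrepresentation theorem, $\Pi$ is a subquotient of a principal series $I$, induced from an irreducible representation $\rho$ of $(D^\times)^m$. Let $K$ be the standard maximal compact subgroup, and let $\mathfrak n$ be the space of strictly upper triangular matrices.

By the Iwasawa decomposition, the operator $\int_G\Phi(g)\nu(g)^{k+s}I(g)\,dg$ has the following kernel on $K\times K$:
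$$(\kappa,\kappa')\longmapsto\int_{(D^\times)^m}\Big(\int_{\mathfrak n}\Phi\big(\kappa^{-1}(z+Y)\kappa'\big)\,dY\Big)\nu(z)^{d/2+s}\rho(z)\,d^\times z .$$
This is a Tate integral on $D^m$. After division by a fixed product of Gamma functions, it is an entire family of smooth kernels depending continuously on $\Phi$. The operator defining $Z'$ has the transpose of the corresponding kernel for $I^\vee$.

By analytic continuation, these operators preserve subrepresentations, so they act on $\Pi$. Now (Z1) and (Z2) follow by density from the case of $K$-finite coefficients and polynomial multiples of a Gaussian. This argument also shows that the quotients in (Z1) are continuous in $\Phi$, locally uniformly in $s$.

### Orders of poles

Let $\Omega=\{s:\operatorname{Re}s>-1\}$. If $F$ is Archimedean, a *holomorphic family* $\Phi_s$ is a holomorphic map $\Omega\to\mathcal S(A)$. Otherwise it is a finite sum $\sum c_i(s)\Phi_i$, where each $c_i$ is a Laurent series in $q^{-s}$ that has finitely many negative powers and converges on $\Omega$.

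Fix $\ell\ne0$. Let $r(s_0)\geq 0$ be the maximal order of the pole of $Z(s,\Phi,v,\ell)$ at $s_0$, as $\Phi$ and $v$ vary. Define $r'(s_0)$ in the same way using $Z'$. The bilinear form
$$\Lambda_{s_0}(\Phi,v)=\lim_{s\to s_0}(s-s_0)^{r(s_0)}Z(s,\Phi,v,\ell)$$
is non-zero. When $r(s_0)=0$, one sees this by taking $\Phi\in C_c^\infty(G)$.

For a holomorphic family $\Phi_s$ and $s_0\in\Omega$, we have
$$\lim_{s\to s_0}(s-s_0)^{r(s_0)}Z(s,\Phi_s,v,\ell)=\Lambda_{s_0}(\Phi_{s_0},v).\tag{2.1}$$
Indeed, take a Taylor expansion of $\Phi_s$ of sufficiently high order, and bound the remainder by (Z1) and continuity.

**Lemma 2.1.** *Let $S$ be a standard module with Langlands quotient $\pi$, and let $\ell\neq0$ be a linear form on $S$. Then $r(s_0)$ and $r'(s_0)$ are the orders of the poles at $s_0$ of $L_\pi$ and $L_{\pi^\vee}$ respectively.*

*Proof.* By (Z1) and (Z4), the vector
$$L_\pi(s)^{-1}\int_G\Phi(g)\nu(g)^{k+s}\,gv\,dg\in S$$
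is entire in $s$. As $\Phi$ and $v$ vary, its values at $s_0$ span a subspace, which is $G$-stable because we may translate $\Phi$. By (Z3), this subspace has non-zero image in $\pi$. So it is not contained in the unique maximal proper subrepresentation of $S$. It is therefore all of $S$, or dense in $S$ in the Archimedean case. Hence $\ell$ does not vanish on it. The proof for $Z'$ is the same. ∎

## 3. Two integral transforms

We have a $\mathbb Z/2$-grading $A=A^+\oplus A^-$, with $A^-=uB=Bu$. Write $x=x_++x_-$ accordingly.

If $e\in E$ and $e-\bar e$ is invertible, then $A^-=[e,A^-]$. So $\mathrm{Trd}$ vanishes on $A^-$, and $A^+$ and $A^-$ are orthogonal for $\mathrm{Trd}(xy)$. We give each of them its self-dual measure.

Left or right multiplication by $x\in A$ on $A$ has modulus $\nu(x)^{2k}$. Since $A^-$ is free of rank one over $B$ on either side, left or right multiplication by $b\in B$ on $A^\pm$ has modulus $\nu(b)^k$. Thus $dh=\nu(b)^{-k}db$ is a Haar measure on $H$.

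For $\varphi\in\mathcal S(B)$, put
$$\zeta(s,\varphi)=\int_B\varphi(b)\nu(b)^s\,db.$$
This is the Godement–Jacquet integral of the trivial representation of $H$. It converges absolutely on $\Omega$, by the Iwasawa decomposition. It extends meromorphically, and for the Fourier transform on $B$ it satisfies
$$\zeta(s,\hat\varphi)=c(s)\,\zeta(-k-s,\varphi),\tag{3.1}$$
where $c$ is meromorphic and independent of $\varphi$.

For $s\in\Omega$, define two functions on $H\backslash G$:
$$\mathcal P_s\Phi(g)=\nu(g)^{k+s}\int_B\Phi(bg)\nu(b)^s\,db,\qquad \mathcal Q_s\Phi(g)=\nu(g)^{-k-s}\int_B\Phi(g^{-1}b)\nu(b)^s\,db .$$
If $\ell$ is $H$-invariant, then integration in stages gives
$$Z(s,\Phi)=\int_{H\backslash G}\mathcal P_s\Phi(g)\,\ell(gv)\,dg,\qquad Z'(s,\Phi)=\int_{H\backslash G}\mathcal Q_s\Phi(g)\,\ell(gv)\,dg.\tag{3.2}$$
For Archimedean $F$, this holds for $\operatorname{Re}s\gg0$. For non-Archimedean $F$, both $\mathcal P_s\Phi$ and $\mathcal Q_s\Phi$ are Laurent series in $q^{-s}$ with coefficients in $C_c^\infty(H\backslash G)$, and (3.2) holds coefficient by coefficient. In both cases (3.2) remains valid for holomorphic families.

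**Lemma 3.1.** *Put $\Phi^u(x)=\nu(u)^k\Phi(ux)$. Then $\mathcal Q_0\hat\Phi=\mathcal P_0\Phi^u$.*

*Proof.* The Fourier transform of $x\mapsto\nu(g)^k\Phi(xg)$ is $y\mapsto\nu(g)^{-k}\hat\Phi(g^{-1}y)$. So it suffices to compare the values at $g=1$. Fourier inversion on $B$ gives
$$\mathcal Q_0\hat\Phi(1)=\int_B\hat\Phi(b)\,db=\int_{A^-}\Phi(a)\,da.$$

Let $\mu_1$ and $\mu_2$ be the images of $db$ under $b\mapsto bu$ and $b\mapsto u^{-1}b$. These are dual measures on $A^-$, because $\mathrm{Trd}(bu\cdot u^{-1}b')=\mathrm{Trd}(bb')$. Conjugation by $u$ preserves $db$, and $u^{-1}b=(u^{-1}bu)u^{-2}\cdot u$. Hence $\mu_2=\nu(u)^{2k}\mu_1$, and so $da=\nu(u)^k\mu_1$. Therefore
$$\int_{A^-}\Phi(a)\,da=\nu(u)^k\int_B\Phi(bu)\,db=\nu(u)^k\int_B\Phi(ub)\,db=\mathcal P_0\Phi^u(1).\qquad∎$$

**Lemma 3.2.** *There is $\alpha\in C_c^\infty(A)$ with the following property. Let $f_s$ be $\mathcal P_s\Phi$ or $\mathcal Q_s\Phi$, with $\Phi\in\mathcal S(A)$. Then the function*
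$$[f_s]:=\alpha\,\nu^{-k-s}f_s$$
*on $G$ extends uniquely to a holomorphic family in $\mathcal S(A)$, and $\mathcal P_s[f_s]=f_s$.*

*Proof.* Let $A^\circ\supset G$ be the open set of $x\in A$ for which $b\mapsto bx$ is injective on $B$. Identify $A=B\oplus Bu$ with $B^2$. For each simple factor $M_a(C)$ of $B$, an element of $A$ then gives an $a\times2a$ matrix over the division algebra $C$. The set $A^\circ$ is defined by requiring these matrices to have rank $a$.

So $H$ acts freely and properly on $A^\circ$, and the quotient is a Grassmannian or a product of two Grassmannians. As the quotient is compact, there is $\alpha\in C_c^\infty(A^\circ)$ with $\int_H\alpha(hx)\,dh=1$ for all $x\in A^\circ$. This gives
$$\mathcal P_s[f_s](g)=\int_H\alpha(hg)f_s(hg)\,dh=f_s(g).$$

It remains to extend $\nu^{-k-s}f_s$ to a smooth function on $A^\circ$ that depends holomorphically on $s$. Since $G$ is dense, it suffices to do this locally.

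For $f_s=\mathcal P_s\Phi$, the extension is $x\mapsto\zeta(s,\Phi(\,\cdot\,x))$. The map $x\mapsto\Phi(\,\cdot\,x)$ from $A^\circ$ to $\mathcal S(B)$ is smooth, because $b\mapsto bx$ is injective.

Now let $f_s=\mathcal Q_s\Phi$. For $x\in A^\circ$, consider the map of right $B$-modules
$$p_x:A\to A^-,\qquad p_x(z)=(xz)_- .$$
It is surjective. Indeed, if $a\in A^-$ is orthogonal to its image, then $\mathrm{Trd}(axz)=0$ for all $z$. Hence $(u^{-1}a)x=0$, and so $a=0$.

Fix $x_0\in A^\circ$. Since $B$ is semisimple, $p_{x_0}$ has a $B$-linear section $j_0$, and its kernel is free of rank one. Let $y_0$ generate this kernel. For $x$ near $x_0$, put
$$j_x=j_0\,(p_xj_0)^{-1},\qquad y_x=y_0-j_xp_x(y_0),$$
and define $J_x\in\mathrm{End}_F(A)$ by
$$J_x(b+a)=y_xb+j_x(a)\qquad(b\in B,\ a\in A^-).$$
These depend rationally on $x$, and $J_x$ is invertible near $x_0$. By construction, $p_xj_x=\mathrm{id}$ and $xy_x\in B$.

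The map $z\mapsto xJ_x(z)$ therefore acts on $B$ as left multiplication by $xy_x$, and on $A/B$ as the identity. Taking determinants gives
$$\nu(x)^{2k}\,|\det J_x|=\nu(xy_x)^k .\tag{3.3}$$
If $x\in G$, it follows that $xy_x\in H$. Substitute $b\mapsto xy_xb$ in the definition of $\mathcal Q_s$ and use (3.3). We obtain
$$\nu(x)^{-k-s}\mathcal Q_s\Phi(x)=|\det J_x|^{1+s/k}\,\zeta\big(s,\Phi(y_x\,\cdot\,)\big).$$

The map $b\mapsto y_xb$ is injective for all $x$ near $x_0$. So the right side is smooth on a full neighbourhood of $x_0$, and holomorphic in $s\in\Omega$. In the non-Archimedean case it is locally constant in $x$, uniformly in $s$. It is then a Laurent series of the required kind, since $|\det J_x|^{1/k}\in q^{\mathbb Z}$ by (3.3) and density. ∎

**Corollary 3.3.** *Let $0\ne\ell\in\mathrm{Hom}_H(\Pi,\mathbb C)$. As meromorphic functions on $\Omega$,*
$$Z(s,\Phi)=Z(s,[\mathcal P_s\Phi]),\qquad Z'(s,\Phi)=Z(s,[\mathcal Q_s\Phi]).\tag{3.4}$$
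*Moreover, $r(s_0)=r'(s_0)$ for all $s_0\in\Omega$.*

*Proof.* The identities follow from (3.2), Lemma 3.2 and analytic continuation. The second identity and (2.1) give $r'(s_0)\le r(s_0)$.

Now apply the same argument to the opposite algebra $A^{\mathrm{op}}$, whose unit group acts on the space of $\Pi$ by $g\mapsto\Pi(g^{-1})$. This exchanges $Z$ and $Z'$, and gives the reverse inequality. ∎

## 4. The sign

**Proof of Theorem C.** Write $r=r(0)$ and $\Lambda=\Lambda_0$. A change of variable gives
$$Z(s,\Phi^u,v,\ell)=\nu(u)^{-s}Z(s,\Phi,v,u\cdot\ell),$$
so $\Lambda(\Phi^u,v)=\chi\Lambda(\Phi,v)$. By (3.4), (2.1) and Lemma 3.1,
$$\lim_{s\to0}s^rZ'(s,\hat\Phi)=\Lambda([\mathcal Q_0\hat\Phi],v)=\Lambda([\mathcal P_0\Phi^u],v)=\Lambda(\Phi^u,v)=\chi\,\Lambda(\Phi,v).$$
On the other hand, (Z2) gives
$$(-s)^rZ'(-s,\hat\Phi)=(-1)^{m+r}\gamma_\Pi(s)\cdot s^rZ(s,\Phi).$$
Choose $\Phi$ and $v$ with $\Lambda(\Phi,v)\ne0$, and let $s\to0$. ∎

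To pass from $\gamma$ to $\epsilon$ we need $L_\pi=L_{\pi^\vee}$. In characteristic zero this follows from the known self-duality of $\pi$. The next lemma lets us prove it in every characteristic.

**Lemma 4.1.** *If $\mathrm{Hom}_H(\Pi,\mathbb C)\ne0$, then $\gamma_\Pi=\gamma_{\Pi^\vee}$.*

*Proof.* Choose an $H$-invariant form $\ell$, a vector $v$ and $\varphi\in C_c^\infty(G)$ such that $\int_G\varphi(g)\ell(gv)\,dg=1$. Put
$$\Phi_s(g)=\varphi(g)\nu(g)^{s-k},\qquad \Psi_s(g)=\varphi(g^{-1})\nu(g)^{s-k},$$
extended by zero to $A$. Then $Z(-s,\Phi_s)=Z'(-s,\Psi_s)=1$. By (Z2),
$$Z'(s,\hat\Phi_s)=(-1)^m\gamma_\Pi(-s),\qquad Z(s,\hat\Psi_s)=(-1)^m\gamma_{\Pi^\vee}(-s).$$

By (3.2), it suffices to show that $\mathcal Q_s\hat\Phi_s=\mathcal P_s\hat\Psi_s$. Replacing $\varphi$ by $\varphi(\,\cdot\,g)$ replaces $\hat\Phi_s(y)$ by $\nu(g)^{-k-s}\hat\Phi_s(g^{-1}y)$, and $\hat\Psi_s(y)$ by $\nu(g)^{k+s}\hat\Psi_s(yg)$. So we need only compare the values at $1$. These are $\zeta(s,\hat\Phi_s|_B)$ and $\zeta(s,\hat\Psi_s|_B)$, and both extend meromorphically to $\mathbb C$.

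The function $\hat\Phi_s|_B$ is the Fourier transform on $B$ of $b\mapsto\int_{A^-}\Phi_s(b+a)\,da$. For $\operatorname{Re}s<-k$, equation (3.1) therefore gives
$$\zeta(s,\hat\Phi_s|_B)=c(s)\int_A\Phi_s(x)\nu(x_+)^{-k-s}dx=c(s)\int_G\varphi(g)\Delta(g)^{-k-s}dg,$$
where $\Delta(g)=\nu(g_+)/\nu(g)$. The same formula holds for $\Psi_s$, with $\varphi(g^{-1})$ in place of $\varphi(g)$.

It remains to check that $\Delta(g^{-1})=\Delta(g)$. Apply Jacobi's complementary minor identity to left multiplication by $g$ on $A^+\oplus A^-$. Both diagonal blocks of this map are multiplication by $g_+$, so
$$\nu\big((g^{-1})_+\big)^k=\nu(g_+)^k\,\nu(g)^{-2k}.$$
This is the required equality. ∎

**Proof of Theorem A.** We may assume that $\mathrm{Hom}_H(S,\mathbb C)\ne0$. By (Z4), $\gamma_S=\gamma_\pi$ and $\gamma_{S^\vee}=\gamma_{\pi^\vee}$.

Put $R=L_{\pi^\vee}/L_\pi$. By Lemma 2.1 and Corollary 3.3, $R$ has no zero or pole in $\Omega$. By Lemma 4.1,
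$$R(s)R(-s)=\epsilon_{\pi^\vee}(s)/\epsilon_\pi(s),$$
and the right side has no zero or pole. Since $\Omega\cup(-\Omega)=\mathbb C$, the functions $L_\pi$ and $L_{\pi^\vee}$ have the same poles, with multiplicities.

A local $L$-factor is a finite product of terms $(1-aq^{-s})^{-1}$, or of terms $\Gamma_{\mathbb R}(s+a)$, since $\Gamma_{\mathbb C}(s)=\Gamma_{\mathbb R}(s)\Gamma_{\mathbb R}(s+1)$. Such a product is determined by its poles. Hence $L_\pi=L_{\pi^\vee}$.

Let $r$ be the order of the pole of $L_\pi$ at $0$. Then
$$\gamma_\pi(0)=\epsilon_\pi(0)\lim_{s\to0}\frac{L_\pi(-s)}{L_\pi(s)}=(-1)^r\epsilon(\tfrac12,\phi_\pi,\psi).$$
By Lemma 2.1, this $r$ is the integer in Theorem C for every eigenvector of $u$ in $\mathrm{Hom}_H(S,\mathbb C)$. So every eigenvalue of $u$ equals $(-1)^m\epsilon(\frac12,\phi_\pi,\psi)$. Since $u$ is an involution, it acts by this scalar.

The last assertion follows from the inclusion $\mathrm{Hom}_H(\pi,\mathbb C)\subset\mathrm{Hom}_H(S,\mathbb C)$. ∎

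**Corollary 4.2.** *Let $F$ be any local field and let $\pi$ be irreducible.*

1. *If $\mu$ is a character of $F^\times$ and $\ell\in\mathrm{Hom}_H(\pi,\mu\circ\mathrm{Nrd})$, then*
$$\ell\circ\pi(u)=(-1)^m\mu(\mathrm{Nrd}\,u)\,\epsilon(\tfrac12,\phi_\pi\otimes\mu^{-1},\psi)\,\ell.$$
2. *Suppose that $E$ is a field, with associated quadratic character $\eta$. If $\mathrm{Hom}_H(\pi,\mathbb C)\ne0$, then*
$$\epsilon(\tfrac12,\phi_\pi,\psi)\,\epsilon(\tfrac12,\phi_\pi\otimes\eta,\psi)=\eta(\mathrm{Nrd}\,u)=(-1)^m\eta(-1)^k .$$

*Proof.* For (1), apply Theorem A to $\pi\otimes(\mu^{-1}\circ\mathrm{Nrd})$. The character $\eta\circ\mathrm{Nrd}$ is trivial on $H$, so comparing $\mu=1$ with $\mu=\eta$ gives the first equality in (2).

For the second equality, suppose first that $m$ is even. Conjugate $E$ into the first factor of $A\cong\mathrm{End}_F(E)\otimes M_{m/2}(D)$, and take $u=(e\mapsto\bar e)\otimes1$. Then $\mathrm{Nrd}\,u=(-1)^k$.

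If $m$ is odd, conjugate $E$ into $D$, which reduces us to $m=1$. For $F=\mathbb R$ both sides equal $1$. Otherwise, apply the first equality to the trivial representation of $D^\times$. It transfers to the Steinberg representation of $\mathrm{GL}_d(F)$, for which the two root numbers are $-1$ and $\eta(-1)^{d/2}$. ∎

Part (2) is the necessity of the root number condition in the Prasad–Takloo-Bighash conjecture for the trivial character. For characteristic zero, see [Xu], [Su], [SX] and [ST]. The proof above is local and works in every characteristic.

## 5. Multiplicity one for standard modules

In this section $\operatorname{char}F\ne2$. Write $E=F[\xi]$ with $\bar\xi=-\xi$, taking $\xi^2=1$ if $E$ is split. Then $A^\pm$ are the eigenspaces of $\theta=\mathrm{Ad}\,\xi$.

Grouping together the factors with equal exponent, we write a standard module as
$$S=\tau_1\nu^{\lambda_1}\times\dots\times\tau_t\nu^{\lambda_t},\qquad\lambda_1>\dots>\lambda_t,$$
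with each $\tau_i$ irreducible and tempered. Put $\tau=\bigotimes_i\tau_i$, $\tau_\lambda=\bigotimes_i\tau_i\nu^{\lambda_i}$ and $i^*=t+1-i$.

**Theorem 5.1.** *Suppose that $\mathrm{Hom}_H(S,\mathbb C)\ne0$. Then $\lambda_{i^*}=-\lambda_i$ for all $i$, and $\tau_{i^*}\cong\tau_i^\vee$ for $i\ne i^*$. Moreover:*

* *If $t$ is even, then $\dim\mathrm{Hom}_H(S,\mathbb C)=1$.*
* *If $t$ is odd, then $\mathrm{Hom}_H(S,\mathbb C)$ embeds in $\mathrm{Hom}_{H_0}(\tau_0,\mathbb C)$. Here $\tau_0$ is the middle factor, it is a representation of a group $G_0$, and $(G_0,H_0)$ is a pair as in §1.1.*

For irreducible representations in characteristic zero, $\dim\mathrm{Hom}_{H_0}(\tau_0,\mathbb C)\le1$. This is [ALMSY, Theorem 2.5], which builds on work of Jacquet–Rallis, Guo, Aizenbud–Gourevitch, C. Zhang and Broussous–Matringe. So Theorem 5.1 implies Theorem B.

*Proof.*

**Step 1: the orbits.** We recall the usual description of the $H$-orbits on the flag variety (see [Su] and [ALMSY, Appendix D]). Let $0=W_0\subset\dots\subset W_t=D^m$ be a flag of the type defining $S$. Choose complements $V_{ij}$ such that
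$$W_i\cap\xi W_j=V_{ij}\oplus\big(W_{i-1}\cap\xi W_j+W_i\cap\xi W_{j-1}\big),\qquad V_{ji}=\xi V_{ij}.$$
For $i=j$ this is possible by semisimplicity. Then $W_i=\bigoplus_{i'\le i,\,j}V_{i'j}$.

Put $m_{ij}=m_{ji}=\dim_DV_{ij}$. If $E$ is split, let $e_i$ be the difference between the dimensions of the $+1$ and $-1$ eigenspaces of $\xi$ on $V_{ii}$. If $E$ is a field, put $e_i=0$. In both cases $\sum_i e_i=0$. The integers $m_{ij}$ and $e_i$ determine the $H$-orbit of the flag, so there are finitely many orbits.

Let $P=MU$ be the stabilizer of the flag, with $M=\prod_i\mathrm{GL}(\bigoplus_jV_{ij})$. Then $M\cap\theta P=M'U'$ is a parabolic subgroup of $M$, with Levi factor $M'=\prod_{i,j}\mathrm{GL}(V_{ij})$. We write Lie algebras in Gothic letters.

The group $P_H=P\cap H$ is the semidirect product of $M'\cap H$ and a unipotent group $U_H$. The projection $P\to M$ maps $U_H$ onto $U'$. Indeed, for $Y\in\mathfrak u'$ we have $1+Y+\theta Y\in U_H$ and $\theta Y\in\mathfrak u$. The conormal space to the orbit is
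$$\mathcal N=(\mathfrak p+B)^\perp=\mathfrak u\cap A^-.$$

We use Bruhat theory in the following standard form. See [BZ] and [Of] for non-Archimedean $F$, and [CS] and [ST] for Archimedean $F$.

The space $S$ has a finite $H$-stable filtration with one graded piece for each orbit, and any given open orbit may be put first. If the piece attached to an orbit carries a non-zero invariant form, then
$$\mathrm{Hom}_{P_H}\big(\tau_\lambda\otimes\delta_P^{1/2}\otimes\mathrm{Sym}^a\mathcal N_{\mathbb C},\ \delta_{P_H}\big)\ne0\tag{5.1}$$
for some $a\ge0$. Here $\delta=|\det\mathrm{Ad}|$ is the modulus character, and the symmetric power is omitted if $F$ is non-Archimedean. For an open orbit, the invariant forms on its piece are identified with the space in (5.1) for $a=0$.

**Step 2: an equation between exponents.** Suppose that (5.1) holds. Let $T\subset M'\cap H$ be the torus acting on each $V_{ij}$ by a scalar $z_{ij}=z_{ji}\in F^\times$.

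For a character $\omega$ of $T$, the number $\log|\omega(z)|$ is a real linear form in the variables $\log|z_{ij}|$. Let $\langle\omega\rangle$ be the value of this linear form at the point with coordinates
$$X_{ij}=\lambda_i+\lambda_j .$$
Thus the block $\mathrm{Hom}_D(V_{i'j'},V_{ij})$ of $A$ has weight $X_{ij}-X_{i'j'}$. For a $T$-stable subspace $\mathfrak v\subset A$, let $w(\mathfrak v)$ be the sum of its weights, counted with their multiplicities over $F$.

Filter $\mathrm{Sym}^a\mathcal N_{\mathbb C}$ by $TU_H$-stable subspaces with one-dimensional quotients, on which $U_H$ acts trivially. Take the first step of the filtration on which a given non-zero element of (5.1) does not vanish. Let $\beta$ be the character of $T$ on the corresponding quotient.

We obtain a non-zero linear form on $\tau$ which is $U'$-invariant and is an eigenvector of $T$. Its eigencharacter is $\varrho\,\delta_{M'U'}^{1/2}$, where $\varrho$ is the restriction to $T$ of an exponent of the normalized Jacquet module of $\tau$ along $M'U'$. In the Archimedean case, the Jacquet module here means the $\mathfrak u'$-coinvariants of the underlying Harish-Chandra module. Comparing characters of $T$ in (5.1) gives
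$$\langle\varrho\rangle+\langle\beta\rangle+d\sum_{i,j}m_{ij}\lambda_iX_{ij}+\Big(\tfrac12w(\mathfrak u\oplus\mathfrak u')-w(\mathfrak p\cap B)\Big)=0.\tag{5.2}$$

**Step 3: all four terms are non-negative.**

*First term.* The weights of $\mathfrak u'$ are $\lambda_j-\lambda_{j'}$ with $j<j'$, so they are positive. By Casselman's criterion ([Wd, Proposition III.2.2], [Wl, Chapter 5]), the real part of a normalized exponent of the tempered representation $\tau$ is a non-negative combination of the roots in $\mathfrak u'$. Hence $\langle\varrho\rangle\ge0$.

*Second term.* We have $\mathcal N\subset\mathfrak u\cap\theta\mathfrak u$. The blocks of the latter space have $i<i'$ and $j<j'$, so their weights are positive. Hence $\langle\beta\rangle\ge0$.

*Third term.* Since $m_{ij}=m_{ji}$, this term equals
$$\frac d2\sum_{i,j}m_{ij}(\lambda_i+\lambda_j)^2.$$

*Fourth term.* The space $\mathfrak u\oplus\mathfrak u'$ consists of the blocks with $(i,j)<(i',j')$ in lexicographic order. The blocks with $i<i'$ and $j>j'$ contribute zero in total. Indeed, the map
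$$\big((i,j),(i',j')\big)\mapsto\big((j',i'),(j,i)\big)$$
permutes them, preserves dimensions and changes the sign of the weight.

The remaining blocks, together with $\mathfrak m'$, make up
$$\mathfrak p\cap\theta\mathfrak p=(\mathfrak p\cap A^+)\oplus(\mathfrak p\cap A^-).$$
Since $\mathfrak m'$ has weight zero, the fourth term equals $\frac12\big(w(\mathfrak p\cap A^-)-w(\mathfrak p\cap A^+)\big)$.

The involution $\theta$ permutes the blocks and preserves their weights. So only the $\theta$-stable blocks contribute to this difference. These are the blocks $\mathrm{Hom}_D(V_{jj},V_{ii})$ with $i\le j$, of weight $2(\lambda_i-\lambda_j)$.

On such a block, the dimension of the $+1$ eigenspace of $\theta$ minus that of the $-1$ eigenspace is $d^2e_ie_j$. This is immediate if $E$ is split. If $E$ is a field, Skolem–Noether gives an automorphism of $V_{jj}$ anticommuting with $\xi$, and composition with it exchanges the two eigenspaces.

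Using $\sum_ie_i=0$, we find that the fourth term equals
$$-d^2\sum_{i<j}e_ie_j(\lambda_i-\lambda_j)=d^2\sum_{l=1}^{t-1}(\lambda_l-\lambda_{l+1})(e_1+\dots+e_l)^2\ \ge0 .$$

**Step 4: conclusion.** By (5.2) and Step 3, the third term vanishes. So $m_{ij}\neq0$ implies $\lambda_i+\lambda_j=0$. Every row of $(m_{ij})$ is non-zero, and the $\lambda_i$ are strictly decreasing. Hence $\lambda_{i^*}=-\lambda_i$, and $m_{ij}=0$ unless $j=i^*$. At most one $V_{ii}$ is non-zero, so all the $e_i$ vanish.

Thus only one orbit can satisfy (5.1). For this orbit, $\theta P$ is opposite to $P$. So $\mathcal N=0$, the orbit is open, $P_H=M\cap H$, and both modulus characters are trivial on $P_H$.

Put this orbit first in the filtration. No other piece carries a non-zero invariant form, so restriction to the first piece gives an injection
$$\mathrm{Hom}_H(S,\mathbb C)\hookrightarrow\mathrm{Hom}_{M\cap H}(\tau_\lambda,\mathbb C).\tag{5.3}$$

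For each $i<i^*$, the group $M\cap H$ has a factor $\mathrm{GL}(V_{ii^*})$, embedded diagonally through $\xi$ in the $i$-th and $i^*$-th factors of $M$. If $t$ is odd, it has one further factor $H_0$, the centralizer of $\xi$ in the middle factor $G_0$. The theorem now follows from Schur's lemma. ∎

**Remark 5.2.** If $\operatorname{char}F\ne2$, the injection (5.3) gives a second derivation of Theorem A from its tempered case. This derivation uses (Z4) only for tempered representations.

For the open orbit, write $D^m=V'\oplus V_0\oplus\xi V'$, where $V'=\bigoplus_{i<i^*}V_{ii^*}$ and $V_0$ is the middle block, possibly zero. Take $u=(1,u_0,-1)\in M$, with $u_0$ anticommuting with $\xi$ on $V_0$. Let $\ell_M$ be the image of $\ell$ under (5.3). On sections compactly supported in the open orbit,
$$\ell(f)=\int_{M\cap H\backslash H}\ell_M(f(h))\,dh.$$

Conjugating $h$ by $u$ shows that the sign of $S$ is the sign of $\tau_0$ multiplied by $\prod_{i<i^*}\omega_{\tau_i}(-1)$, where $\omega_{\tau_i}$ is the central character. This agrees with Theorem A, because $\dim_DV_0\equiv m \pmod 2$ and $\epsilon(\frac12,\phi\oplus\phi^\vee,\psi)=\det\phi(-1)$.

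## References

* [ALMSY] U. K. Anandavardhanan, H. Lu, N. Matringe, V. Sécherre, C. Yang, *The sign of linear periods*, with an appendix by M. Suzuki and H. Tamori, arXiv:2402.12106.
* [Ba1] A. I. Badulescu, *Correspondance de Jacquet–Langlands pour les corps locaux de caractéristique non nulle*, Ann. Sci. ENS 35 (2002).
* [Ba2] A. I. Badulescu, *Global Jacquet–Langlands correspondence, multiplicity one and classification of automorphic representations*, Invent. Math. 172 (2008).
* [BR] A. I. Badulescu, D. Renard, *Unitary dual of GL(n) at archimedean places and global Jacquet–Langlands correspondence*, Compos. Math. 146 (2010).
* [BZ] I. N. Bernstein, A. V. Zelevinsky, *Induced representations of reductive p-adic groups I*, Ann. Sci. ENS 10 (1977).
* [CS] Y. Chen, B. Sun, *Schwartz homologies of representations of almost linear Nash groups*, J. Funct. Anal. 280 (2021).
* [De] P. Deligne, *Les constantes locales de l'équation fonctionnelle de la fonction L d'Artin d'une représentation orthogonale*, Invent. Math. 35 (1976).
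* [GJ] R. Godement, H. Jacquet, *Zeta functions of simple algebras*, Lecture Notes in Math. 260, 1972.
* [Ja] H. Jacquet, *Principal L-functions of the linear group*, Proc. Sympos. Pure Math. 33, Part 2, 1979.
* [KMS] R. Kurinczuk, N. Matringe, V. Sécherre, *Godement–Jacquet gamma factors of distinguished representations of $\mathrm{GL}_n(\mathbb F_q)$*, arXiv:2604.01731.
* [LLX] Y. Li, H. Lu, J. Xiao, *Uniqueness of twisted linear periods*, arXiv:2610.26983.
* [LM] E. Lapid, Z. Mao, *On an analogue of the Ichino–Ikeda conjecture for Whittaker coefficients on the metaplectic group*, Algebra Number Theory 11 (2017).
* [LX] Y. Li, J. Xiao, *Uniqueness of twisted linear periods over Archimedean division algebras*, arXiv:2610.19875.
* [Of] O. Offen, *On parabolic induction associated with a p-adic symmetric space*, J. Number Theory 170 (2017).
* [Ok] Y. Ok, *Distinction and gamma factors at 1/2: supercuspidal case*, thesis, Columbia University, 1997.
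* [Pr] D. Prasad, *Some applications of seesaw duality to branching laws*, Math. Ann. 304 (1996).
* [ST] M. Suzuki, H. Tamori, *Epsilon dichotomy for linear models: the Archimedean case*, IMRN 2023, 17853–17891.
* [Su] M. Suzuki, *Classification of standard modules with linear periods*, J. Number Theory 218 (2021).
* [SX] M. Suzuki, H. Xue, *Linear intertwining periods and epsilon dichotomy for linear models*, Math. Ann. 388 (2024).
* [Wd] J.-L. Waldspurger, *La formule de Plancherel pour les groupes p-adiques*, J. Inst. Math. Jussieu 2 (2003).
* [Wl] N. Wallach, *Real reductive groups I*, Academic Press, 1988.
* [Xu] H. Xue, *Epsilon dichotomy for linear models*, Algebra Number Theory 15 (2021).
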